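\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Embedded 1-dimensional $\lambda$-self shrinkers by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chang's theorem that the planar $\lambda$-self shrinker equation has closed, embedded, non-circular solutions with 2-symmetry for $-\frac{2}{\sqrt3}<\lambda<0$, and with higher symmetry for $\lambda<-\frac{7}{2\sqrt2}+\delta$. The proof makes no use of the period integral. It follows the sign of the derivative of the curvature at one fixed angle, by means of the variation of constants formula.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface in Euclidean space, with unit normal $\mathbf n$ and mean curvature $H=\operatorname{div}\mathbf n$, is a $\lambda$-hypersurface, or $\lambda$-self shrinker, if
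\begin{equation}\label{hyper}
H=\frac{\langle x,\mathbf n\rangle}{2}+\lambda
\end{equation}
for a constant $\lambda$. These are the critical points of the Gaussian isoperimetric problem; see McGonagle and Ross \cite{MR}, and Cheng and Wei \cite{CW}. The basic examples are suitably placed hyperplanes, round spheres and round cylinders. For $\lambda=0$ one recovers the self-shrinkers of mean curvature flow, and by Abresch and Langer \cite{AL} a closed embedded self-shrinking plane curve is a circle.

We work in $\mathbb R^2$. After rescaling both the curve and $\lambda$, and putting $N=-\mathbf n$, equation \eqref{hyper} reads
\begin{equation}\label{curve}
k=-\langle x,N\rangle+\lambda .
\end{equation}
Here the curvature $k$ is defined by $\frac{dT}{ds}=kN$, where $T$ is the unit tangent and $s$ is arc length. A curve has \emph{$m$-symmetry} if the rotation by $\frac{2\pi}{m}$ about the origin maps it to itself. Chang \cite{Ch} discovered that the rigidity of the circle can fail for negative $\lambda$. The main result of \cite{Ch} consists of the next two theorems.

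\begin{thm}[Chang]\label{two}
If $-\frac{2}{\sqrt3}<\lambda<0$, then \eqref{curve} has a closed, embedded, non-circular solution with $k>0$ and 2-symmetry.
\end{thm}

\begin{thm}[Chang]\label{many}
There is $\delta>0$ with the following property. If $\lambda<-\frac{7}{2\sqrt2}+\delta$, then \eqref{curve} has a closed, embedded, non-circular solution with $k>0$ and $m$-symmetry for some $m>2$.
\end{thm}

Chang expresses the turning angle over one period of the curvature as a singular integral depending on an energy $\eta$. The proof then needs the limit of this integral at the least energy, a quoted criterion for its monotonicity there, and two bounds as $\eta\to\infty$. The upper bound must be accurate to order $\eta^{-1/2}$, and is obtained by cutting the integral into three pieces with a separate comparison on each.

Our purpose is to give a simpler proof. We start the curve at a point where the curvature has a maximum $b$, let the normal turn through the fixed angle $\frac{\pi}{m}$, and ask only whether the curvature is then increasing or decreasing. Near the circle, Taylor's formula gives one answer. For large $b$, variation of constants gives the other. In between there is a $b$ for which the curve closes up by reflection. Beyond calculus, we use only the standard existence, uniqueness and smooth dependence theorems for ODEs, and bounded convergence.

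Shooting followed by reflection is a familiar device in this subject. It produces Angenent's torus \cite{A} and the higher dimensional analogues of Theorem \ref{two} due to Cheng, Lai and Wei \cite{CLW}. The ODE we use and its first integral appear in Guang \cite{G} and Cernomazov \cite{Ce}. Our expansion near the circle is the classical one for an anharmonic oscillator \cite[\S28]{LL}. The idea of comparing $k^2$ with an oscillator of frequency 2 comes from the rigidity proofs of Mantegazza \cite{M} and Guang \cite{G}. The new step is Proposition \ref{far}, where such a comparison serves to prove existence and replaces all the large energy estimates of \cite{Ch}.

For completeness, we also prove the remaining theorem of \cite{Ch}.

\begin{thm}[Chang, Guang]\label{pos}
If $\lambda\geq0$, then every complete, connected, embedded solution of \eqref{curve} with $k>0$ is a circle.
\end{thm}

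\begin{rmk}
Chang deduces the case $\lambda>0$ from \cite{AL} by a monotonicity theorem in $\lambda$. Guang \cite{G} argues directly, from a third order identity for $k^2$. Our proof of Theorem \ref{pos} is essentially Guang's, written as a Sturm comparison.
\end{rmk}

Section 2 reduces Theorems \ref{two} and \ref{many} to finding a zero of a function of $b$. Section 3 determines the sign of this function at both ends of its domain and proves the three theorems. Pictures of the curves can be found in \cite[Section 4]{Ch}.

\section{Setting up the shooting problem}

\subsection{The equation for the curvature}
Let $e(\theta)=(\cos\theta,\sin\theta)$, and let $'$ denote $\frac{d}{d\theta}$. Given a positive solution of
\begin{equation}\label{ode}
k''+k=\lambda+\frac1k,
\end{equation}
define
\begin{equation}\label{x}
x=(k-\lambda)e+k'e' .
\end{equation}
Then $x'=(k''+k-\lambda)e'=e'/k$. So $x$ is a regular curve with $T=e'$, $N=-e$ and curvature $k$. It solves \eqref{curve}, because $\langle x,e\rangle=k-\lambda$. Conversely, a solution of \eqref{curve} with $k>0$ can be parametrized so that $N=-e$ and $x'=e'/k$. Differentiating $k-\lambda=\langle x,e\rangle$ twice then gives \eqref{x} and \eqref{ode}.

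The quantity $(k')^2+k^2-2\lambda k-2\log k$ is constant along solutions of \eqref{ode}, and its level sets are compact in the half plane $\{k>0\}$ of the $(k,k')$-plane. Hence positive solutions exist, and remain positive, for all $\theta\in\mathbb R$. For $b>0$, let $k_b$ be the solution with
\[
k_b(0)=b,\qquad k_b'(0)=0 .
\]
It depends smoothly on $(\theta,b,\lambda)$. It is constant exactly when $b=c$, where $c>0$ is determined by $\lambda=c-\frac1c$. The constant solution gives the circle.

\subsection{Closing the curve}

\begin{lem}\label{close}
Suppose $k_b'(\frac{\pi}{m})=0$ for some $b>c$ and some integer $m\geq2$. Then the curve \eqref{x} with $k=k_b$ is closed, embedded and non-circular, and has $m$-symmetry.
\end{lem}

\begin{proof}
By uniqueness for \eqref{ode}, $k_b$ is even about $0$ and about $\frac\pi m$, so $\frac{2\pi}{m}$ is a period. By \eqref{x}, the curve is $2\pi$-periodic and has $m$-symmetry. Its curvature is not constant. For each $\theta_0$, the function $\langle x(\theta),e(\theta_0)\rangle$ has derivative $-\sin(\theta-\theta_0)/k_b(\theta)$, so on $\mathbb R/2\pi\mathbb Z$ it attains its maximum only at $\theta_0$. Thus $x$ is injective on $\mathbb R/2\pi\mathbb Z$.
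\end{proof}

\section{The behavior of $k_b'$ at a fixed angle}

\subsection{The behavior when $b$ is near $c$}
The linearization of \eqref{ode} at $c$ has frequency $\omega=\sqrt{1+c^{-2}}>1$. This is a strictly decreasing function of $\lambda$, and
\begin{equation}\label{thresholds}
\omega=2\ \text{ at }\ \lambda=-\frac{2}{\sqrt3},\qquad
\omega=3\ \text{ at }\ \lambda=-\frac{7}{2\sqrt2}.
\end{equation}
The second formula below is needed only for the range $-\frac{7}{2\sqrt2}\leq\lambda<-\frac{7}{2\sqrt2}+\delta$.

\begin{prop}\label{near}
Let $b=c(1+\epsilon)$ and $p=1-\omega^{-2}$. For fixed $\lambda$ and $\theta$, as $\epsilon\to0$,
\begin{align}
k_b'(\theta)&=-c\omega\,\epsilon\sin\omega\theta+O(\epsilon^2),\label{linear}\\
k_b'\Big(\frac\pi\omega\Big)&=c\omega\,\frac{\pi p\,(9-10p)}{24}\,\epsilon^3+O(\epsilon^4).\label{cubic}
\end{align}
\end{prop}

\begin{proof}
Write $k_b(\theta)=c\,(1+v(t))$ with $t=\omega\theta$, and use a dot for $\frac{d}{dt}$. Then $k_b'=c\omega\dot v$, and \eqref{ode} becomes
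\[
\ddot v+v=\frac{p\,v^2}{1+v},\qquad v(0)=\epsilon,\quad \dot v(0)=0 .
\]
Since $v$ is smooth in $(t,\epsilon)$, we have $v=\epsilon\cos t+\epsilon^2v_2+O(\epsilon^3)$ in $C^2$ on bounded intervals. This gives \eqref{linear}. The function $v_2$ solves $\ddot v_2+v_2=p\cos^2t$ with zero initial data, so $v_2=\frac p3(2-\cos t-\cos^2t)$. Integrating by parts and inserting the expansion,
\begin{align*}
\dot v(\pi)&=-\int_0^\pi(\ddot v+v)\cos t\,dt\\
&=-p\int_0^\pi\Big(\epsilon^2\cos^3t+\epsilon^3\big(2v_2\cos^2t-\cos^4t\big)\Big)dt+O(\epsilon^4).
\end{align*}
The integrals of $\cos^2t$, $\cos^3t$, $\cos^4t$ over $[0,\pi]$ are $\frac\pi2$, $0$, $\frac{3\pi}8$. Hence $\dot v(\pi)=\pi p\,(\frac38-\frac{5p}{12})\,\epsilon^3+O(\epsilon^4)$, which is \eqref{cubic}.
\end{proof}

\subsection{The behavior when $b$ is large}

\begin{prop}\label{far}
Fix $\lambda$.
\begin{enumerate}
\item If $0<\alpha<\frac\pi2$, then $k_b'(\alpha)<0$ for all large $b$.
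\item If $-\sqrt2\leq\lambda<0$, then $k_b'(\frac\pi2)>0$ for all large $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Variation of constants in \eqref{ode} gives
\begin{equation}\label{voc}
k_b(\theta)=\lambda+(b-\lambda)\cos\theta+\int_0^\theta\frac{\sin(\theta-t)}{k_b(t)}\,dt .
\end{equation}
The integral is nonnegative for $0\le\theta\le\frac\pi2$. So, as $b\to\infty$,
\begin{equation}\label{large}
\frac1{k_b}\to0\quad\text{uniformly on $[0,\alpha]$, for each $\alpha\in(0,\tfrac\pi2)$}.
\end{equation}
Differentiating \eqref{voc}, we get $k_b'(\alpha)=-(b-\lambda)\sin\alpha+o(1)$. This proves (1).

For (2), take $\theta=\frac\pi2$ in \eqref{voc}:
\begin{equation}\label{height}
\int_0^{\pi/2}\frac{\cos t}{k_b(t)}\,dt=k_b\Big(\frac\pi2\Big)-\lambda>-\lambda>0 .
\end{equation}
Suppose that $k_b'(\frac\pi2)\leq0$ along a sequence $b\to\infty$. For these $b$, the function $w(t)=k_b(\frac\pi2-t)^2$ has $w(0)>0$ and $\dot w(0)\geq0$. By \eqref{ode},
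\[
\ddot w+4w=2(k_b')^2+2k_b^2+2\lambda k_b+2\geq2-\frac{\lambda^2}{2}\geq1 .
\]
For $0\leq t\leq\frac\pi4$, variation of constants therefore gives
\[
w(t)\geq w(0)\cos2t+\frac{\dot w(0)}2\sin2t+\frac12\int_0^t\sin2(t-r)\,dr\geq\frac{\sin^2t}{2}.
\]
In other words, the integrand in \eqref{height} is at most $\sqrt2$ on $[\frac\pi4,\frac\pi2]$. By \eqref{large}, it tends to $0$ uniformly on $[0,\frac\pi4]$ and pointwise on $[0,\frac\pi2)$. By bounded convergence the integral tends to $0$, which contradicts \eqref{height}.
\end{proof}

The two existence theorems now follow from the intermediate value theorem.

\begin{proof}[Proof of Theorem \ref{two}]
By \eqref{thresholds} we have $1<\omega<2$, so \eqref{linear} gives $k_b'(\frac\pi2)<0$ for $b$ slightly larger than $c$. Since $\frac2{\sqrt3}<\sqrt2$, Proposition \ref{far}(2) gives $k_b'(\frac\pi2)>0$ for large $b$. So $k_b'(\frac\pi2)=0$ for some $b>c$, and Lemma \ref{close} applies.
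\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
For each $m\geq3$, Proposition \ref{far}(1) gives $k_b'(\frac\pi m)<0$ for large $b$. By continuity and Lemma \ref{close}, it suffices to find an integer $m\geq3$ and a number $b$ with
\begin{equation}\label{goal}
b>c,\qquad k_b'\Big(\frac\pi m\Big)>0 .
\end{equation}

If $\lambda<-\frac7{2\sqrt2}$, then $\omega>3$. Let $m\geq3$ be the largest integer less than $\omega$. Then $m<\omega<2m$, so $\sin\frac{\omega\pi}{m}<0$, and \eqref{linear} gives \eqref{goal} for small $\epsilon>0$.

If $\lambda=-\frac7{2\sqrt2}$, then $\omega=3$ and $9-10p=\frac19>0$. So \eqref{cubic} gives a $b$ that satisfies \eqref{goal} with $m=3$. Keep this $b$ fixed. Both inequalities in \eqref{goal} are strict, so there is $\delta>0$ such that they still hold when $|\lambda+\frac7{2\sqrt2}|<\delta$.
\end{proof}

The next two remarks are not needed for the theorems. They complete the comparison with \cite{Ch}.

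\begin{rmk}
As with Chang's method, one can arrange that $\frac{2\pi}m$ is the \emph{least} period of $k$, and one can use every $m$ with $3\leq m<\omega$. For $b>c$, the function $k_b'$ is a nontrivial solution of
\begin{equation}\label{jacobi}
y''+(1+k^{-2})\,y=0
\end{equation}
with $k=k_b$, so its zeros are simple. Hence the number $n(b)$ of its zeros in $(0,\frac\pi m)$ is lower semicontinuous, and is locally constant away from the roots of $b\mapsto k_b'(\frac\pi m)$.

In Theorem \ref{two}, the $C^2$ expansion of $v$ shows that $n(b)=0$ for $b$ near $c$, so $n=0$ at the smallest root $b>c$. If $m\geq3$ and $b$ is large, then $k_b''<0$ on $[0,\frac\pi m]$ by \eqref{ode} and \eqref{large}, and thus $n(b)=0$. So $n=0$ at the largest root. A root exists whenever $3\le m<\omega$, since then $n(b)\geq1$ for $b$ near $c$. In particular, $m=3$ works throughout the range of Theorem \ref{many}.
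\end{rmk}

\begin{rmk}
The factor $9-10p$ changes sign at $\lambda=-\frac83$. So small oscillations have period less than $\frac{2\pi}\omega$ if $\lambda>-\frac83$, and greater than $\frac{2\pi}\omega$ if $\lambda<-\frac83$. Proposition 3.2 of the October 2014 arXiv version of \cite{Ch}, which asserts an initial decrease of the period for every $\lambda$, therefore needs a restriction on $\lambda$. The theorems there are not affected, because the decrease is used only at $\lambda=-\frac7{2\sqrt2}>-\frac83$.
\end{rmk}

\subsection{The case $\lambda\geq0$}
We use Sturm's comparison theorem in the following form. Let $y\not\equiv0$ solve $y''+qy=0$ on $\mathbb R$ with $q$ continuous, and let $\nu>0$. If $q>\nu^2$, then $y$ has a zero in every open interval of length $\frac\pi\nu$. If $q<\nu^2$, then any two zeros of $y$ are more than $\frac\pi\nu$ apart.

\begin{proof}[Proof of Theorem \ref{pos}]
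By Section 2, the curve is given by \eqref{x} for $\theta\in\mathbb R$. Suppose that $k$ is not constant. Then $k'$ is a nontrivial solution of \eqref{jacobi}, so it has a simple zero in every open interval of length $\pi$. After a rotation, $k$ has a local maximum at $0$, that is, $k=k_b$ with $b>c$. Let $\ell<\pi$ be the first positive zero of $k'$. By reflection, $k$ has least period $2\ell$. By \eqref{ode}, the function $y=kk'$ satisfies
\[
y''+\Big(4-\frac{3\lambda}{k}-\frac{2}{k^2}\Big)y=0 ,
\]
which is Guang's identity. The coefficient is less than $4$, so $\ell>\frac\pi2$. Thus $\pi<2\ell<2\pi$.

The second coordinate of $x(\theta)$ is positive for small $\theta>0$. At $\theta=2\ell$ it equals $(b-\lambda)\sin2\ell$, which is negative because $b>c>\lambda$. So it vanishes at some $\theta_0>0$. Since $x(-\theta)$ is the mirror image of $x(\theta)$ in the first coordinate axis, $x(-\theta_0)=x(\theta_0)$. The curve is embedded, so it must be a simple closed curve, and its total curvature is $2\pi$. Then $2\pi$ is a period of $k$, and hence an integer multiple of $2\ell$. This contradicts $\pi<2\ell<2\pi$.
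\end{proof}

\begin{thebibliography}{CLW}

\bibitem[AL]{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. 23 (1986), 175--196.

\bibitem[A]{A} S. B. Angenent, \emph{Shrinking doughnuts}, in: Nonlinear Diffusion Equations and Their Equilibrium States, 3 (Gregynog, 1989), Birkh\"auser, 1992, 21--38.

\bibitem[Ce]{Ce} N. Cernomazov, \emph{Shrinkers of the area-preserving curve-shortening flow: Classification and saddle-point property}, arXiv:2508.00352.

\bibitem[Ch]{Ch} J.-E. Chang, \emph{1-dimensional solutions of the $\lambda$-self shrinkers}, Geom. Dedicata 189 (2017), 97--112; arXiv:1410.1782. Section and statement numbers refer to the October 2014 arXiv version.

\bibitem[CLW]{CLW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded convex $\lambda$-hypersurfaces}, J. Funct. Anal. 286 (2024).

\bibitem[CW]{CW} Q.-M. Cheng and G. Wei, \emph{Complete $\lambda$-hypersurfaces of weighted volume-preserving mean curvature flow}, Calc. Var. Partial Differential Equations 57 (2018).

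\bibitem[G]{G} Q. Guang, \emph{Gap and rigidity theorems of $\lambda$-hypersurfaces}, Proc. Amer. Math. Soc. 146 (2018), 4459--4471; arXiv:1405.4871.

\bibitem[LL]{LL} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon Press, 1976.

\bibitem[M]{M} C. Mantegazza, \emph{Lecture Notes on Mean Curvature Flow}, Progr. Math. 290, Birkh\"auser, 2011.

\bibitem[MR]{MR} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, Geom. Dedicata 178 (2015), 277--296.

\end{thebibliography}

\end{document}
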